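\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}

\title{Gluing Seven Copies of $E_8$:\\
A Denser Sphere Packing in Dimension 56}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We construct a $56$-dimensional even lattice of minimum $8$ and determinant
  $2^{20}$. Its center density is $2^{18}$, more than three times the previous
  record $(3/2)^{28}$, which belongs to the extremal even unimodular lattices.
  It lies in a cross-section of the Barnes--Wall lattice $BW_{64}$, and is cut
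  out by a $10$-dimensional binary glue code written over $\F_8$.

  The lattice is one member of a chain of cross-sections in dimensions $55$
  to $64$, whose densities we also determine. The proof uses no computer:
  after a reduction by symmetry, the minimum is settled by a table with
  four rows.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Throughout, the \emph{norm} of a vector is its squared length, and the
\emph{minimum} of a lattice is the least norm of a nonzero vector. A lattice
$L$ of rank $n$, minimum $\mu$ and covolume $\vol L$ gives a packing of balls
of radius $\sqrt\mu/2$, with \emph{center density}
\[
  \delta(L) \;=\; \frac{(\mu/4)^{n/2}}{\vol L}.
\]
The basic reference is Conway and Sloane~\cite{splag}, and the densest
packings known are tabulated by Nebe and Sloane~\cite{nebesloane} and by
Cohn~\cite{cohn}.

In dimension $56$ the record is $(3/2)^{28}$. This is the density of any even
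unimodular lattice of minimum $6$; such lattices were constructed by
Ozeki~\cite{ozeki} and by Nebe~\cite{nebe1998}. No even unimodular lattice of
rank $56$ has larger minimum, so an improvement has to come from elsewhere. In
dimension $64$ the unimodular lattices were overtaken by Elkies's Mordell--Weil
lattice~\cite{elkies}, and then by Nebe's $3$-modular lattice $N_{64}$ of
minimum $12$~\cite{nebe1998}. In dimension $56$ they have remained the densest
packings known, lattice or not.

This paper shows that they are far from optimal (Table~\ref{tab:results}). The
lattice that beats them is a cross-section of a $64$-dimensional one, which is
itself denser than $N_{64}$.

\begin{table}[ht]
  \centering
  \begin{tabular}{clccc}
    \toprule
    & \multicolumn{2}{c}{tabulated record} & \multicolumn{2}{c}{this paper} \\
    \cmidrule(lr){2-3}\cmidrule(lr){4-5}
    dim & construction & $\delta$ & $\delta$ & ratio \\
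    \midrule
    $56$ & even unimodular \cite{ozeki,nebe1998} & $(3/2)^{28}=85222.6\ldots$
      & $2^{18}=262144$ & $3.07\ldots$ \\
    $64$ & $N_{64}$ \cite{nebe1998} & $3^{16}$ & $2^{26}$ & $1.55\ldots$ \\
    \bottomrule
  \end{tabular}
  \caption{Center densities. The intermediate dimensions are in
  Table~\ref{tab:chain}.}
  \label{tab:results}
\end{table}

\paragraph{The method.}
Regard $\R^{64}$ as the space of functions $x\colon\F_2^3\to\R^8$, and
$\R^{56}$ as the subspace $x(0)=0$. We work in a lattice $B$ of functions
with values in a copy of $E_8$, whose finite differences lie in successively
smaller copies. The leading terms of the first, second and third differences
of $x$ form a triple $(X,Y,z)\in\F_2^{28}$, the \emph{class} of $x$. Nonzero
vectors of class zero have norm at least $32$. Suppose that
$\mathcal C\subset\F_2^{28}$ is a subspace of dimension $k$, none of whose
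classes contains a shorter nonzero vector. Then the vectors of $B$ with class
in $\mathcal C$ and $x(0)=0$ form a lattice with
\begin{equation}
  \label{eq:master}
  \delta \;=\; 2^{8+k}.
\end{equation}

Here $X$ and $Y$ are $3\times4$ binary matrices, and counting nonzero values
of $x$ bounds its norm in terms of their ranks. A linear space of such
matrices whose nonzero members all have rank $3$ has dimension at most $4$.
Using one for $X$ and one for $Y$ gives $k=8$, which is short of the record.
To go further we admit matrices $X$ of rank $2$. A class of this kind contains
a short vector only if $z$ satisfies two equations determined by $X$ and $Y$
(Proposition~\ref{prop:ranktwo}). We then exhibit a code with $k=10$ on which
these equations always fail.

The filtration we use is the classical one of the Barnes--Wall
lattices~\cite{barneswall,barnessloane,forney}, and the isometries in
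Lemma~\ref{lem:isometries} belong to their extraspecial $2$-group; see
Griess~\cite{griess}. Gluing eight copies of $E_8$ into a dense
$64$-dimensional lattice goes back to Quebbemann~\cite{quebbemann}, and the
use of linearized polynomials to control rank is due to
Delsarte~\cite{delsarte} and Gabidulin~\cite{gabidulin}. What we add is the
rank-two criterion and a code that evades it.

\begin{theorem}
  \label{th:main}
  There is an even lattice of rank $56$, minimum $8$ and determinant $2^{20}$.
  Its center density is $2^{18}$. In particular, the Hermite constant
  satisfies $\gamma_{56}\ge 2^{37/14}=6.24\ldots$
\end{theorem}

\begin{theorem}
  \label{th:chain}
  In dimensions $55,56,\ldots,64$ there are lattices of center density at
  least
  \[
    2^{33/2},\quad 2^{18},\quad 2^{37/2},\quad \frac{2^{20}}{\sqrt3},\quad
    2^{20},\quad 2^{21},\quad 2^{22},\quad \frac{2^{24}}{\sqrt3},\quad
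    2^{49/2},\quad 2^{26},
  \]
  respectively.
\end{theorem}

These are lower bounds. We do not claim that any of the packings is optimal.

\section{Preliminaries}
\label{sec:prelim}

\subsection{A filtration of \texorpdfstring{$E_8$}{E8}}

Identify $\R^8$ with the real functions of $(t_1,t_2,t_3)\in\{0,1\}^3$, with
the standard inner product. Put
\[
  \begin{aligned}
    \xi_1&=t_1, & \xi_2&=t_2, & \xi_3&=t_3, & \xi_4&=2t_1t_2t_3,\\
    \eta_1&=2t_2t_3, & \eta_2&=2t_1t_3, & \eta_3&=2t_1t_2, & \eta_4&=1,
  \end{aligned}
\]
and define lattices
\[
  E_0=\langle \xi_i,\eta_i\rangle_\Z,\qquad
  E_1=\langle 2\xi_i,\eta_i\rangle_\Z,\qquad
  E_{j+2}=2E_j .
\]
(We write $E$ for $E_0$. Only the terms $E_0,\ldots,E_3$ will appear by name;
the symbols $E_6,E_7,E_8$ keep their meaning as root lattices.) Each term has
index $16$ in the one before.

The lattice $E$ consists of the integer vectors that reduce modulo $2$ into
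the extended Hamming code. So $E\cong\sqrt2E_8$: it has covolume $16$, its
inner products are even, and its norms are multiples of $4$. We call its
vectors of norm $4$ \emph{roots}. The generators of $E_1$ have norms $8$ or
$16$ and inner products in $4\Z$, so all norms in $E_1$ are multiples of $8$.
Hence
\begin{equation}
  \label{eq:minima}
  \text{nonzero vectors of $E_0,E_1,E_2,E_3$ have norm at least $4,8,16,32$.}
\end{equation}

Let $V=E_0/E_1$ and $V^*=E_1/E_2$, two $4$-dimensional spaces over $\F_2$. The
pairing
\[
  [a,b]=\tfrac12\langle a,b\rangle \bmod 2 \qquad (a\in V,\ b\in V^*)
\]
is well defined, and $(\xi_i)$, $(\eta_i)$ are dual bases. We identify
$E_2/E_3$ with $V$ through division by $2$, and $\bigwedge^4V^*$ with $\F_2$.

\begin{lemma}
  \label{lem:roots}
  Let $p,p'$ be roots.
  \begin{enumerate}
    \item If $p'-p\in E_1$, then $[p,p'-p]=0$.
    \item If $p'-p\in E_2$, then $p'=\pm p$.
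  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) We have $2\langle p,p'-p\rangle=-|p'-p|^2\in8\Z$.
  (2) Both $p'-p$ and $p'+p$ lie in $E_2$, and their norms add up to $16$. By
  \eqref{eq:minima} one of them is zero.
\end{proof}

\begin{lemma}
  \label{lem:isometries}
  For every $\omega\in\bigwedge^2V^*$ there is an isometry $g$ of $E$ with
  $(g-1)E_j\subseteq E_{j+1}$ for all $j$, such that
  \begin{enumerate}
    \item the map $V\to V^*$ induced by $g-1$ is the contraction
      $a\mapsto\iota_a\omega$;
    \item the map $V^*\to E_2/E_3=V$ induced by $g-1$ satisfies
      $[(g-1)b,b']=\omega\wedge b\wedge b'$ for all $b,b'\in V^*$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Since $gh-1=(g-1)+(h-1)+(g-1)(h-1)$, the induced maps add when isometries
  are composed. It is therefore enough to treat the six basis elements
  $\eta_i\wedge\eta_j$. Permuting $t_1,t_2,t_3$ leaves two cases.

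  For $\omega=\eta_1\wedge\eta_4$, let $g$ be the substitution
  $t_1\mapsto1-t_1$. Then $g-1$ kills $\xi_2,\xi_3,\eta_1,\eta_4$ and sends
  \[
    \xi_1\mapsto\eta_4-2\xi_1,\quad \xi_4\mapsto\eta_1-2\xi_4,\quad
    \eta_2\mapsto2\xi_3-2\eta_2,\quad \eta_3\mapsto2\xi_2-2\eta_3 .
  \]
  For $\omega=\eta_2\wedge\eta_3$, let $g$ be multiplication by $1-2t_1$. Then
  $g-1$ multiplies $\xi_1,\xi_4,\eta_2,\eta_3$ by $-2$ and sends
  \[
    \xi_2\mapsto-\eta_3,\quad \xi_3\mapsto-\eta_2,\quad
    \eta_1\mapsto-2\xi_4,\quad \eta_4\mapsto-2\xi_1 .
  \]
  In both cases the assertions can be read off these formulas.
\end{proof}

\subsection{The ambient lattice and its classes}
\label{sec:ambient}

Let $U$ be a $3$-dimensional space over $\F_2$. For $x\colon U\to\R^8$ put
$|x|^2=\sum_{u\in U}|x(u)|^2$ and $\Delta_ux(v)=x(v+u)-x(v)$. The operators
$\Delta_u$ commute, and
\begin{equation}
  \label{eq:delta}
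  \Delta_{u+v}=\Delta_u+\Delta_v+\Delta_u\Delta_v,\qquad
  \Delta_u^2=-2\Delta_u .
\end{equation}
Let $B$ be the set of functions $x\colon U\to E$ such that, for every
$k\ge1$, all $k$-th differences $\Delta_{v_1}\cdots\Delta_{v_k}x$ take values
in $E_{k-1}$.

Given a basis $u_1,u_2,u_3$ of $U$, let $m_1,m_2,m_3\colon U\to\{0,1\}\subset\Z$
be the coordinate functions. For $J\subseteq\{1,2,3\}$ put
$m_J=\prod_{i\in J}m_i$ and $\Delta_J=\prod_{i\in J}\Delta_{u_i}$. Every
function has a unique expansion
\[
  x=\sum_J x_J\,m_J,\qquad x_J=\Delta_Jx(0).
\]

\begin{lemma}
  \label{lem:ambient}
  We have $x\in B$ if and only if $x_\emptyset\in E$ and $x_J\in E_{|J|-1}$
  for all $J\ne\emptyset$. Consequently $B$ is a lattice of rank $64$ and
  covolume $2^{52}$.
\end{lemma}

\begin{proof}
  The conditions are clearly necessary. Suppose that they hold. Translation by
  $v$ is $1+\Delta_v$. So, by \eqref{eq:delta}, any value of a $k$-th
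  difference of $x$ is an integer combination of vectors $2^ax_J$ with
  $J\ne\emptyset$ and $a+|J|\ge k$. Each of these lies in
  $E_{2a+|J|-1}\subseteq E_{k-1}$.

  The $m_J$ form a basis of $\Z^U$, so the covolume is
  $(\vol E_0)^4(\vol E_1)^3\vol E_2=2^{16+24+12}$.
\end{proof}

Let $x\in B$. Modulo $E_k$, a $k$-th difference of $x$ is a constant function,
and by \eqref{eq:delta} it is multilinear and alternating in the $k$
directions. We obtain
\[
  \begin{aligned}
    X(u)&=\Delta_ux \bmod E_1, &&\text{a linear map } U\to V,\\
    Y(u,v)&=\Delta_u\Delta_vx \bmod E_2, &&\text{an alternating map } U\times U\to V^*,\\
    z&=\Delta_{u_1}\Delta_{u_2}\Delta_{u_3}x \bmod E_3, &&\text{an element of } V.
  \end{aligned}
\]
The last does not depend on the basis. The triple $(X,Y,z)$ is the
\emph{class} of $x$, and translating the argument of $x$ does not change it.
We abbreviate $X_i=X(u_i)$ and $Y_{ij}=Y(u_i,u_j)$. These and $z$ are the
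residues of $x_i$, $x_{ij}$ and $x_{123}$. By Lemma~\ref{lem:ambient}, the
class map is thus a homomorphism from $B$ onto a space of dimension
$12+12+4=28$.

\begin{remark}
  The vectors of class zero form a scaled copy of $BW_{64}$, and
  $\{x\in B:x(0)=0\}$ is a cross-section of a finer copy. We shall not use
  either fact.
\end{remark}

\section{Short vectors in a class}
\label{sec:short}

\subsection{A congruence and three rank bounds}

\begin{lemma}
  \label{lem:mod8}
  Let $x\in B$ have class $(X,Y,z)$, and put
  $q=[X_1,Y_{23}]+[X_2,Y_{13}]+[X_3,Y_{12}]$. Then $|x|^2\equiv4q\pmod8$.
\end{lemma}

\begin{proof}
  We have $|x|^2=\sum_{J,K}2^{3-|J\cup K|}\langle x_J,x_K\rangle$. The terms
  with $J=K$ are multiples of $8$. An unordered pair $J\ne K$ contributes
  $2^{4-|J\cup K|}\langle x_J,x_K\rangle$. This is a multiple of $8$ if
  $|J\cup K|\le2$, because inner products in $E$ are even. It is also a
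  multiple of $8$ if $|J|=|K|=2$ or if one of the sets has size $3$, because
  $\langle E_1,E_1\rangle$ and $\langle E_0,E_2\rangle$ lie in $4\Z$. The
  three remaining pairs $\{i\},\{j,k\}$ contribute $4[X_i,Y_{jk}]$ modulo $8$.
\end{proof}

\begin{lemma}
  \label{lem:rank}
  Let $x\in B$ be nonzero, of class $(X,Y,z)$.
  \begin{enumerate}
    \item If $X$ has rank $3$, then $|x|^2\ge28$.
    \item If $X=0$ and the values of $Y$ span a space of dimension $3$, then
      $|x|^2\ge32$.
    \item If $X$, $Y$ and $z$ all vanish, then $|x|^2\ge32$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The reduction of $x$ modulo $E_1$ is an affine map with linear part $X$. In
  case (1) it vanishes at most once, so at least seven values of $x$ are
  nonzero.

  In cases (2) and (3) this reduction is constant. If the constant is nonzero,
  all eight values of $x$ are nonzero and $|x|^2\ge32$. Otherwise $x$ takes
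  values in $E_1$. Let $f\colon U\to V^*$ be its reduction modulo $E_2$. By
  \eqref{eq:minima}, it suffices to find four points at which $f\ne0$.

  In case (2) the values of $f$ span a space of dimension at least $3$. Their
  sum is zero, since the third difference of $x$ lies in $E_2$. So at least
  four of them are nonzero.

  In case (3) the map $f$ is affine, so it is nonzero at four or more points
  unless it vanishes identically. If it does, all values of $x$ lie in $E_2$,
  and two nonzero values give $|x|^2\ge32$. If just one value is nonzero, it
  equals the third difference up to sign, and so lies in $E_3$ because $z=0$.
\end{proof}

\subsection{The rank-two criterion}

When $X$ has rank $2$, counting nonzero values gives only $|x|^2\ge24$. Equality
forces six values of $x$ to be roots, and this is rigid enough to constrain
$z$.

\begin{proposition}
  \label{prop:ranktwo}
  Let $x\in B$ have class $(X,Y,z)$, with $X$ of rank $2$ and $|x|^2\le24$. Let
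  $u_1,u_2,u_3$ be a basis of $U$ with $X_3=0$, and let $\Pi\subset V^*$ be the
  plane annihilating $X_1$ and $X_2$. Then
  \begin{equation}
    \label{eq:first}
    [X_1,Y_{13}]=[X_2,Y_{23}]=0 .
  \end{equation}
  Moreover, put $c_0=[X_1,Y_{23}]$, $c_1=[X_1,Y_{12}]$, $c_2=[X_2,Y_{12}]$ and
  \[
    v=c_0Y_{12}+c_1Y_{23}+c_2Y_{13}.
  \]
  Then $v\in\Pi$, and for every $w\in\Pi$,
  \begin{equation}
    \label{eq:second}
    [z,w]=1\quad\Longleftrightarrow\quad
    \text{$v$ and $w$ are linearly independent.}
  \end{equation}
\end{proposition}

\begin{proof}
  The affine map $x\bmod E_1$ is nonzero at six or eight points. As
  $|x|^2\le24$, there are six such points, the values of $x$ there are roots,
  and the other two values of $x$ are zero. After a translation,
  $x(0)=x(u_3)=0$. Put $u_0=u_1+u_2$, $X_0=X_1+X_2$, $Y_{03}=Y_{13}+Y_{23}$ and
  \[
    p_i=x(u_i),\qquad p_i'=x(u_i+u_3)\qquad(i=0,1,2).
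  \]
  The roots $p_i$ and $p_i'$ both reduce to $X_i$. Also $p_i'-p_i$ represents
  $Y_{i3}$, the vector $p_0-p_1-p_2$ represents $Y_{12}$, and
  \begin{equation}
    \label{eq:z}
    (p_0'-p_0)-(p_1'-p_1)-(p_2'-p_2)\quad\text{represents } z .
  \end{equation}

  Lemma~\ref{lem:roots}(1) gives $[X_i,Y_{i3}]=0$ for $i=0,1,2$. This proves
  \eqref{eq:first}, and shows that $[X_2,Y_{13}]=[X_1,Y_{23}]=c_0$. Choose
  $w_1,w_2\in V^*$ with $[X_i,w_j]=\delta_{ij}$ for $i,j\in\{1,2\}$. Then
  \[
    Y_{13}=c_0w_2+y_1,\qquad Y_{23}=c_0w_1+y_2,\qquad
    Y_{12}=c_1w_1+c_2w_2+y_0
  \]
  with $y_0,y_1,y_2\in\Pi$. Hence $v=c_0y_0+c_1y_2+c_2y_1\in\Pi$.

  Let
  \[
    \omega=c_0\,w_1\wedge w_2+w_1\wedge y_1+w_2\wedge y_2 ,
  \]
  so that $\iota_{X_i}\omega=Y_{i3}$ for $i=0,1,2$. Let $g$ be the isometry
  given by Lemma~\ref{lem:isometries}. Then $gp_i\equiv p_i'\pmod{E_2}$, so
  $p_i'=\pm gp_i$ by Lemma~\ref{lem:roots}(2). Thus $p_i'-gp_i$ is $0$ or
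  $2p_i'$, and its residue in $E_2/E_3=V$ is $0$ or $X_i$. Substituting in
  \eqref{eq:z}, we see that $z$ differs from the residue of
  $(g-1)(p_0-p_1-p_2)$ by an element of the span of $X_1$ and $X_2$.

  For $w\in\Pi$, Lemma~\ref{lem:isometries}(2) now gives
  \[
    [z,w]=\omega\wedge Y_{12}\wedge w=w_1\wedge w_2\wedge v\wedge w .
  \]
  In the second equality we have dropped the terms with three factors from the
  plane $\Pi$, which vanish. This is \eqref{eq:second}.
\end{proof}

\section{A glue code of dimension ten}
\label{sec:code}

\subsection{The code}

Let $F=\F_8=\F_2(\alpha)$ with $\alpha^3=\alpha+1$, and let
$\Tr\colon F\to\F_2$ be the trace. For reference,
\[
  \alpha^4=\alpha^2+\alpha,\quad \alpha^5=\alpha^2+\alpha+1,\quad
  \alpha^6=\alpha^2+1,\qquad
  \Tr\alpha^i=1\iff i\equiv0,3,5,6\pmod7 .
\]
Take $U=F$. By a choice of dual bases, identify both $V$ and $V^*$ with
$F\oplus\F_2$ in such a way that
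\[
  [(a,\epsilon),(b,\epsilon')]=\Tr(ab)+\epsilon\epsilon' .
\]

Put $u\times u'=u^2u'^4+u^4u'^2$. Then $\Tr((u\times u')u'')$ is the Moore
determinant of $u,u',u''$. It is $1$ if they form a basis of $F$, and $0$
otherwise. So the trace-dual of any basis $u_1,u_2,u_3$ is
\[
  u_1^*=u_2\times u_3,\qquad u_2^*=u_1\times u_3,\qquad u_3^*=u_1\times u_2 .
\]

Fix $\lambda\in F\setminus\F_2$. For $r,s,y\in F$ and $e\in\F_2$, define a
class by
\begin{equation}
  \label{eq:code}
  \begin{aligned}
    X(u)&=\bigl(ru^2+su^4,\ \Tr(ru)\bigr),\\
    Y(u,u')&=\bigl(eh+yh^2,\ \Tr(yh)\bigr),\qquad\text{where } h=u\times u',\\
    z&=\bigl(\lambda s^2+y,\ 0\bigr).
  \end{aligned}
\end{equation}
The dependence on $(r,s,y,e)$ is $\F_2$-linear and injective. So these
classes form a subspace $\mathcal C_\lambda$ of dimension $10$.

\begin{lemma}
  \label{lem:code}
  Let $(X,Y,z)$ be the class \eqref{eq:code}.
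  \begin{enumerate}
    \item The quantity $q$ of Lemma~\ref{lem:mod8} is zero.
    \item If $(r,s)\ne(0,0)$, then $X$ has rank at least $2$.
    \item If $(y,e)\ne(0,0)$, the values of $Y$ span a space of dimension $3$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) Duality says that the matrices $(u_i^{2^a})$ and $((u_i^*)^{2^a})$, with
  $0\le a\le2$, are inverse transposes. Hence
  $\sum_iu_i^{2^a}(u_i^*)^{2^b}=\delta_{ab}$, and
  \[
    q=\sum_i\Tr\bigl((ru_i^2+su_i^4)(eu_i^*+yu_i^{*2})\bigr)
      +\sum_i\Tr(ru_i)\Tr(yu_i^*)=\Tr(ry)+\Tr(ry)=0 .
  \]
  (2) The polynomial $u^2(r+su^2)$ has at most one nonzero root.

  (3) We show that $h\mapsto(eh+yh^2,\Tr(yh))$ is injective. If $h\ne0$ and
  $eh+yh^2=0$, then $e=1$ and $yh=1$. But then $\Tr(yh)=1$.
\end{proof}

\subsection{The minimum}

Let $\Lambda_{64}$ be the lattice of all $x\in B$ whose class lies in
$\mathcal C_\alpha$. It has index $2^{18}$ in $B$, so
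\begin{equation}
  \label{eq:vol64}
  \vol\Lambda_{64}=2^{70}.
\end{equation}

\begin{proposition}
  \label{prop:minimum}
  All norms in $\Lambda_{64}$ are multiples of $8$, and its minimum is $32$.
\end{proposition}

\begin{proof}
  The first assertion follows from Lemmas~\ref{lem:mod8}
  and~\ref{lem:code}(1). The norm $32$ is attained by a function with a single
  nonzero value, equal to $2\eta_4\in E_3$.

  Suppose that $x\in\Lambda_{64}$ is nonzero with $|x|^2\le24$. By
  Lemmas~\ref{lem:rank} and~\ref{lem:code}, its matrix $X$ has rank $2$. So its
  class satisfies the conclusions of Proposition~\ref{prop:ranktwo}. We show
  that no class of rank $2$ in any $\mathcal C_\lambda$ does so.

  \emph{Reduction to one matrix.} The conclusions are statements of linear
  algebra. They are preserved by a linear automorphism of $U$, and by a linear
  automorphism of $V$ applied together with its contragredient on $V^*$.

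  For $\zeta\in F^\times$, substitute $u\mapsto\zeta u$, and multiply the
  $F$-components of $V$ and $V^*$ by $\zeta^{-1}$ and $\zeta$ respectively.
  Since $\zeta u\times\zeta u'=\zeta^{-1}(u\times u')$, this preserves
  $\mathcal C_\lambda$ and sends
  \[
    (r,s,y,e)\mapsto(\zeta r,\ \zeta^3s,\ \zeta^{-1}y,\ e).
  \]
  We may therefore assume that $X(1)=0$, which means that
  $r=s\in\{\alpha,\alpha^2,\alpha^4\}$. The Frobenius map, applied to $U$, $V$
  and $V^*$, squares $r,s,y$ and carries $\mathcal C_\lambda$ to
  $\mathcal C_{\lambda^2}$. So we may assume that $r=s=\alpha$, with $\lambda$
  still outside $\F_2$.

  \emph{The remaining case.} Take $(u_1,u_2,u_3)=(\alpha,\alpha^2,1)$, with dual
  basis $(\alpha^2,\alpha,1)$. Then
  \[
    X_1=(\alpha^2,0),\qquad X_2=(\alpha^3,1),\qquad
    \Pi=\{0,\ (1,1),\ (\alpha^2,1),\ (\alpha^6,0)\},
  \]
  \[
    Y_{23}=(e\alpha^2+y\alpha^4,\Tr(y\alpha^2)),\qquad
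    Y_{13}=(e\alpha+y\alpha^2,\Tr(y\alpha)),\qquad
    Y_{12}=(e+y,\Tr y).
  \]
  Condition \eqref{eq:first} reads $e=\Tr(\alpha^4y)=\Tr(\alpha^6y)$. Its four
  solutions are listed in Table~\ref{tab:four}, with the vector $v$ of
  Proposition~\ref{prop:ranktwo}.

  \begin{table}[ht]
    \centering
    \begin{tabular}{ccccccc}
      \toprule
      $(y,e)$ & $Y_{23}$ & $Y_{13}$ & $Y_{12}$ & $(c_0,c_1,c_2)$ & $v$
      & $[(y,0),w]$ \\
      \midrule
      $(0,0)$ & $0$ & $0$ & $0$ & $(0,0,0)$ & $0$ & $0,\,0,\,0$ \\
      $(\alpha,1)$ & $(\alpha^3,1)$ & $(1,0)$ & $(\alpha^3,0)$ & $(1,1,1)$
        & $(1,1)$ & $0,\,1,\,1$ \\
      $(\alpha^6,1)$ & $(\alpha^5,0)$ & $(0,1)$ & $(\alpha^2,1)$ & $(1,0,0)$
        & $(\alpha^2,1)$ & $1,\,0,\,1$ \\
      $(\alpha^5,0)$ & $(\alpha^2,1)$ & $(1,1)$ & $(\alpha^5,1)$ & $(0,1,1)$
        & $(\alpha^6,0)$ & $1,\,1,\,0$ \\
      \bottomrule
    \end{tabular}
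    \caption{The solutions of \eqref{eq:first}. The last column gives the
    values at $w=(1,1)$, $(\alpha^2,1)$, $(\alpha^6,0)$, in that order.}
    \label{tab:four}
  \end{table}

  In every row, $[(y,0),w]=1$ exactly when $v$ and $w$ are independent. By
  \eqref{eq:second}, the same is true of $[z,w]$. Hence
  $z+(y,0)=(\lambda\alpha^2,0)$ annihilates $\Pi$, and so lies in
  \[
    \langle X_1,X_2\rangle=\{0,\ (\alpha^2,0),\ (\alpha^3,1),\ (\alpha^5,1)\}.
  \]
  This forces $\lambda\in\F_2$, a contradiction.
\end{proof}

\section{The chain of cross-sections}
\label{sec:chain}

\subsection{Dimension 56}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  Put $\Lambda_{56}=\{x\in\Lambda_{64}:x(0)=0\}$. The map $x\mapsto x(0)$ is an
  orthogonal projection of $\R^{64}$ onto $\R^8$. It sends $\Lambda_{64}$ onto
  $E$, because constant functions have class zero. So $\Lambda_{56}$ has rank
  $56$, and by \eqref{eq:vol64} its covolume is $2^{70}/16=2^{66}$.

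  By Proposition~\ref{prop:minimum}, its norms are multiples of $8$ and its
  minimum is $32$; the vector of norm $32$ given there can be placed at any
  point of $U$. Hence $\frac12\Lambda_{56}$ is even, with minimum $8$ and
  determinant $2^{132}/4^{56}=2^{20}$. Its center density is
  $2^{28}/2^{10}=2^{18}$.
\end{proof}

The same count with a code of dimension $k$ in place of $10$ gives
\eqref{eq:master}.

\subsection{Dimensions 55 to 64}

\begin{proof}[Proof of Theorem~\ref{th:chain}]
  The lattice $E$ contains sublattices $R_1,\ldots,R_8$ that are $\sqrt2$ times
  the root lattices $A_1,A_2,A_3,D_4,D_5,E_6,E_7,E_8$. These root lattices have
  determinants $d_j=2,3,4,4,4,3,2,1$, so $\vol R_j=2^{j/2}\sqrt{d_j}$. The lattice
  \[
    \Lambda_{56+j}=\{x\in\Lambda_{64}:x(0)\in R_j\}
  \]
  has rank $56+j$, minimum $32$ and covolume $2^{66}\vol R_j$. Its center
  density is $2^{18+j}/\sqrt{d_j}$.

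  For dimension $55$, consider the projection $x\mapsto x(1)$ on
  $\Lambda_{56}$. Its image contains $E_1$: if $m$ is a coordinate function with
  $m(1)=1$ and $a\in E_1$, then $am$ has class zero. Modulo $E_1$, the image
  consists of all values $X(1)=(r+s,\Tr r)$, and these fill $V$. So the image is
  $E$, and the kernel has covolume $2^{62}$. The preimage of $R_7$ has rank $55$,
  minimum $32$ and covolume $2^{66}$. Its center density is $2^{33/2}$.
\end{proof}

The standard tables have no entries in most of these dimensions, so we compare
with cross-sections of the neighboring record lattices. Let $N$ have minimum
$\mu$, and let its dual have minimum $\mu^*$. A cross-section of $N$ of
codimension $k$ has covolume $\vol N\cdot\vol K$, for a sublattice $K$ of the
dual of rank $k$. With balls of radius $\sqrt\mu/2$, its center density is
therefore at most
\begin{equation}
  \label{eq:bench}
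  \delta(N)\,\Bigl(\frac{16}{\mu\mu^*}\Bigr)^{k/2}\delta(K).
\end{equation}
Table~\ref{tab:chain} evaluates \eqref{eq:bench} with the densest known lattice
of rank $k$ in place of $K$, and takes the larger of two values. One is for
$N_{64}$, where $\mu\mu^*=48$. The other is for Nebe's extremal lattice
$\Gamma_{72}$~\cite{nebe2012}, where $\mu\mu^*=64$ and $\delta=2^{36}$.

\begin{table}[ht]
  \centering
  \small
  \begin{tabular}{lcccccccccc}
    \toprule
    dim & $55$ & $56$ & $57$ & $58$ & $59$ & $60$ & $61$ & $62$ & $63$ & $64$ \\
    \midrule
    benchmark & $15.00$ & $16.00$ & $16.50$ & $17.21$ & $18.04$ & $19.25$
      & $20.48$ & $21.98$ & $23.57$ & $25.36$ \\
    this paper & $16.50$ & $18.00$ & $18.50$ & $19.21$ & $20.00$ & $21.00$
      & $22.00$ & $23.21$ & $24.50$ & $26.00$ \\
    \bottomrule
  \end{tabular}
  \caption{Values of $\log_2\delta$, rounded. A cross-section of $N_{64}$ or
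  $\Gamma_{72}$ at the inherited radius could exceed the benchmark only by
  yielding a new lattice record in the complementary rank.}
  \label{tab:chain}
\end{table}

\section{Open problems}
\label{sec:open}

By \eqref{eq:master}, an admissible code of dimension $11$ would double every
density in Theorem~\ref{th:chain}. We have not found one, and we have not proved
that none exists. The code need not be linear. Any set of more than $1024$
classes whose pairwise differences contain no vector of norm below $32$ would
give a denser periodic packing.

Continuing the chain to dimension $54$, with $R_6$ in place of $R_7$, gives
$2^{16}/\sqrt3$. This is below the Mordell--Weil record there, which is about
$2^{15.88}$~\cite{nebesloane}. It would be interesting to know whether another
$10$-dimensional code has a better cross-section in that dimension.

Finally, the definitions of Section~\ref{sec:ambient} extend to functions on
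$\F_2^4$, where the class has one more component. We do not know how to choose a
glue code there that competes with the Mordell--Weil lattice of rank $128$.

\appendix

\section{Generators}
\label{app:generators}

The following data let a reader rebuild the lattices without arithmetic in
$\F_8$. We take $(u_1,u_2,u_3)=(\alpha,\alpha^2,1)$ and make the identifications
\[
  \xi_1,\ldots,\xi_4=(\alpha,0),(\alpha^2,0),(1,0),(0,1),\qquad
  \eta_1,\ldots,\eta_4=(\alpha^2,0),(\alpha,0),(1,0),(0,1).
\]
Here is a basis of $\mathcal C_\alpha$. The entries for $X_i$ and $z$ are
coordinates in $\xi_1,\ldots,\xi_4$, and those for $Y_{ij}$ are coordinates in
$\eta_1,\ldots,\eta_4$.
\[
  \begin{array}{l|ccc|ccc|c}
     & X_1 & X_2 & X_3 & Y_{23} & Y_{13} & Y_{12} & z\\ \hline
    r=1        & 0100 & 1100 & 0011 & 0000 & 0000 & 0000 & 0000\\
    r=\alpha   & 1010 & 1111 & 1000 & 0000 & 0000 & 0000 & 0000\\
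    r=\alpha^2 & 1101 & 0110 & 0100 & 0000 & 0000 & 0000 & 0000\\
    s=1        & 1100 & 1000 & 0010 & 0000 & 0000 & 0000 & 1000\\
    s=\alpha   & 1110 & 0100 & 1000 & 0000 & 0000 & 0000 & 1010\\
    s=\alpha^2 & 0110 & 1010 & 0100 & 0000 & 0000 & 0000 & 1110\\
    y=1        & 0000 & 0000 & 0000 & 1100 & 1000 & 0011 & 0010\\
    y=\alpha   & 0000 & 0000 & 0000 & 1111 & 0110 & 0100 & 1000\\
    y=\alpha^2 & 0000 & 0000 & 0000 & 1010 & 1101 & 1000 & 0100\\
    e=1        & 0000 & 0000 & 0000 & 1000 & 0100 & 0010 & 0000
  \end{array}
\]
Read each entry as an integer combination with coefficients $0$ and $1$. Each
row then gives a vector
\[
  \sum_iX_im_i+\sum_{i<j}Y_{ij}m_im_j+2z\,m_1m_2m_3\ \in\ \Z^{64}.
\]
The lattice $\Lambda_{56}$ is generated by these ten vectors together with
$E_1m_i$, $E_2m_im_j$ for $i<j$, and $E_3m_1m_2m_3$. Adjoining the constant
functions with values in $E$ gives $\Lambda_{64}$.

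\end{document}
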